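\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rh}{\mathcal{R}_h}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divg}{div}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
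\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Frobenius manifolds of linear functions\\ and their logarithmic degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Gau\ss-Manin system of a generic linear function on any smooth connected
affine variety of dimension at least two defines a Frobenius structure on its unfolding space.
For Milnor fibres of homaloidal polynomials we identify the canonical solution of the Birkhoff
problem. This removes the hypothesis on the spectrum from a theorem of de Gregorio, Mond and
Sevenheck on linear free divisors. We prove their duality conjecture without assuming
reductivity, and give a necessary and sufficient condition for the degeneration to be a
logarithmic Frobenius manifold with non-degenerate metric. The condition holds for reductive
divisors and in even dimensions, and fails for some divisor in every odd dimension $n\geq3$.
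\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the Frobenius manifolds obtained by unfolding a linear function on an
affine manifold, and about their degenerations when the manifold is the Milnor fibre of a
homogeneous polynomial. The method of construction goes back to K.~Saito and M.~Saito, and was
adapted to tame functions by Sabbah \cite{Sab06} and by Douai and Sabbah \cite{DS03}. It needs
a solution of the Birkhoff problem compatible with duality, and a primitive and homogeneous
element of that solution. Hodge theory always supplies a solution, called canonical. A
primitive homogeneous element has to be found separately. For convenient non-degenerate Laurent
polynomials this is done in \cite{DS03}, and for linear functions on the Milnor fibre of a
monomial the whole structure is computed in \cite{DS04}.

De Gregorio, Mond and Sevenheck \cite{dGMS} treat the Milnor fibres $D_t=h^{-1}(t)$ of a linear
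free divisor $D=h^{-1}(0)\subset\CC^n$, with an $\Rh$-finite linear form $f$. They construct a
basis $\underline\omega^{(3)}$ of the Brieskorn lattice. Their main result
\cite[theorem 5.1]{dGMS} says that each element of this basis defines a Frobenius structure,
provided that the smallest spectral number is simple. In general they use the canonical
solution, and only the elements of smallest spectral number. They ask whether the two solutions
agree. Their results at $t=0$ depend in addition on a conjecture about the duality pairing
\cite[conjecture 5.5]{dGMS}. Sevenheck \cite{Sev13} proved this conjecture for reductive
divisors and drew the consequences for the degeneration. His proof uses the relation with the
Bernstein polynomial of $h$ \cite{Sev11} and the symmetry of its roots \cite{GS10}. Finally,
the logarithmic Frobenius manifolds of \cite[theorem 5.9]{dGMS} have a degenerate metric in all
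the examples of that paper except the normal crossing divisor. Douai \cite{Dou08} meets the
same difficulty for non-reduced monomials.

We improve these results in four ways. First, the existence of a Frobenius structure does not
depend on freeness, on homogeneity or on a group action: it holds for a generic linear function
on \emph{any} smooth connected affine variety (theorem \ref{thm:main}(i)). Second, for every
homaloidal polynomial $h$ we identify the canonical solution and find $\deg h$ independent
primitive homogeneous elements in it. For a linear free divisor these are the elements of
$\underline\omega^{(3)}$, whatever the multiplicities in the spectrum (theorem
\ref{thm:main}(ii), (iii)). Third, the conjecture holds for all linear free divisors (theorem
\ref{thm:duality}), so that the Frobenius structure at $t=0$ exists unconditionally (theorem
\ref{thm:zero}). Here, and for the compatibility of the bases of \cite{dGMS} with the pairing,
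we claim novelty only in the non-reductive case. Fourth, we determine exactly when the family
of Brieskorn lattices comes from a logarithmic Frobenius manifold with non-degenerate metric
(theorem \ref{thm:log}). This is so for every reductive linear free divisor, and whenever $n$
is even. The point is to use solutions of the Birkhoff problem which are not compatible with
the $V$-filtration.

The paper is arranged as follows. Section \ref{sec:affine} recalls what we need about tame
functions, and produces primitive elements for generic linear functions by a Galois argument.

Section \ref{sec:birkhoff} treats Milnor fibres on which the critical points of $f$ form one
orbit under the roots of unity. The canonical solution turns out to be the only $V$-solution
invariant under this symmetry. For monomials the canonical solution was identified in
\cite[section 5]{DS04}, and the normal form we use appears there and in \cite{dGMS}.

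In section \ref{sec:duality} we prove the conjecture by constructing the higher residue pairing
\cite{KSa83} directly on the relative logarithmic de Rham complex. The use of local cohomology
for this purpose is known for isolated singularities, see \cite{KK23}. We deduce the symmetry
of the exponents from duality, as is done for Bernstein polynomials in \cite{NM15}.

The Frobenius structures are constructed in section \ref{sec:frobenius}. The examples in
section \ref{sec:examples} show that two of the hypotheses are needed. A tame function which is
not generic may have no primitive homogeneous element, and in each odd dimension there is a
linear free divisor without logarithmic Frobenius manifold.

As in \cite{DS04}, our affine varieties have dimension at least two, so that $n\geq3$. The
linear free divisors in lower dimension have normal crossings.

\section{Linear functions on affine manifolds}\label{sec:affine}

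\subsection{Brieskorn lattices of tame functions}

Let $X$ be a smooth complex affine variety of pure dimension $m\geq2$. A regular function $f$
on $X$ is \emph{cohomologically tame} if it extends to a proper function on a quasi-projective
partial compactification $j:X\hookrightarrow Y$ such that the vanishing cycles of $Rj_*\QQ_X$
are supported at finitely many points of $X$. It is \emph{Morse} if its critical points are
non-degenerate and its critical values are distinct. The Brieskorn lattice and the
Gau\ss-Manin system are
\[
G_f=\Omega^m(X)[\theta]\big/(\theta d-df\wedge)\,\Omega^{m-1}(X)[\theta],\qquad
\mathbf G_f=G_f[\tau],\qquad \tau=\theta^{-1}.
\]
The operator $\theta^2\nabla_\theta$ is induced by $\theta^2\partial_\theta+f$. A
\emph{pairing} is a $\CC$-bilinear map $P$ with $P(\theta a,a')=\theta P(a,a')=-P(a,\theta a')$.
It is \emph{flat} if
$\theta\partial_\theta P(a,a')=P(\theta\nabla_\theta a,a')+P(a,\theta\nabla_\theta a')$.

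\begin{theorem}[\cite{Sab06}, \cite{DS03}]\label{thm:sabbah}
Let $f$ be cohomologically tame, with total Milnor number $\mu$.
\begin{enumerate}
\item $G_f$ is free of rank $\mu$ over $\CC[\theta]$.
\item $\mathbf G_f$ is regular singular at $\tau=0$, with quasi-unipotent monodromy. Hence it
has a unique exhaustive increasing filtration $V_\beta$, discretely indexed by $\QQ$, by free
$\CC[\tau]$-modules of rank $\mu$ stable under $\theta\nabla_\theta$, such that
$\tau V_\beta=V_{\beta-1}$ and $\theta\nabla_\theta-\beta$ is nilpotent on $\gr^V_\beta$.
\item Duality gives a flat pairing $S:G_f\times G_f\to\theta^m\CC[\theta]$ with $\theta^{-m}S$
perfect. Modulo $\theta$, the pairing $\theta^{-m}S$ is the Grothendieck residue pairing on
$G_f/\theta G_f=\Omega^m(X)/df\wedge\Omega^{m-1}(X)$.
\end{enumerate}
\end{theorem}

For the last assertion see also \cite[2.7]{MSa89}. We suppress in it a constant factor which
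depends only on $m$.

\begin{definition}
A \emph{solution} of the Birkhoff problem is a subspace $W\subset G_f$ with
$G_f=\bigoplus_{j\geq0}\theta^jW$, such that
\[
\theta^2\nabla_\theta w=A_0w+\theta A_\infty w\qquad(w\in W)
\]
for endomorphisms $A_0,A_\infty$ of $W$. It is an \emph{$S$-solution} if
$S(W,W)\subset\CC\theta^m$. It is a \emph{$V$-solution} if
$V_\beta=\bigoplus_{j\in\ZZ}\theta^j(W\cap V_{\beta-j})$ for all $\beta$, and a
\emph{$V^+$-solution} if moreover $(A_\infty-\beta)(W\cap V_\beta)\subset V_{<\beta}$. An
element of $W$ is \emph{homogeneous} if it is an eigenvector of $A_\infty$. For $f$ Morse, it is
\emph{primitive} if its class modulo $\theta$ is non-zero at every critical point, or
equivalently if it is a cyclic vector for $A_0$.
\end{definition}

For a $V^+$-solution, $A_\infty$ is diagonalisable and its eigenvalues are the spectral numbers.
The space $W\cap V_\beta$ is the sum of the eigenspaces with eigenvalue at most $\beta$.
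M.~Saito's method yields a \emph{canonical solution}, which is both a $V^+$-solution and an
$S$-solution (\cite{Sab06}, \cite{DS03}; see \cite[theorem 4.7]{dGMS}). Its construction is
recalled in the proof of theorem \ref{thm:canonical}.

\begin{lemma}\label{lem:basic}
Let $f$ be cohomologically tame and Morse.
\begin{enumerate}
\item If $w_1,\dots,w_\mu\in G_f$ induce a basis of $G_f/\theta G_f$ and their
$\CC[\theta]$-span is stable under $\theta^2\nabla_\theta$, then they form a basis of $G_f$.
\item A flat pairing on $G_f$ with values in $\theta^{m+1}\CC[[\theta]]$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The determinant $\Delta\in\CC[\theta]$ of the $w_j$ with respect to a basis satisfies
$\Delta(0)\neq0$ and $\theta^2\Delta'\in\CC[\theta]\Delta$. So it has no zero.

(ii) Write the pairing as $S(\varphi\,\cdot,\cdot)$, with $\varphi$ a flat endomorphism of the
$\theta$-adic completion of $G_f$. Choose a basis in which the matrix of $\theta^2\nabla_\theta$
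is $A_0+\theta A_1+\cdots$ with $A_0$ diagonal. The diagonal entries are the critical values, so
they are distinct. If $\varphi\ne0$, then $\varphi=\theta^k(\varphi_0+\theta\varphi_1+\cdots)$
with $k\geq1$ and $\varphi_0\neq0$. Flatness gives
\[
[A_0,\varphi_0]=0,\qquad k\varphi_0+[A_1,\varphi_0]+[A_0,\varphi_1]=0 .
\]
By the first equation $\varphi_0$ is diagonal. The diagonal part of the second is then
$k\varphi_0=0$, a contradiction.
\end{proof}

\subsection{Generic linear functions}

Let now $X\subset\CC^n$ be closed, and let $Z=\{(x,f)\in X\times(\CC^n)^\vee: f|_{T_xX}=0\}$ be
its conormal bundle. It is smooth of dimension $n$. The fibre over $f$ of the projection
$\pi:Z\to(\CC^n)^\vee$ is the critical scheme of $f|_X$. The following lemma is standard; compare
\cite{NS99} and \cite[proposition 3.15]{dGMS}.

\begin{lemma}\label{lem:generic}
There is a dense Zariski open set $U_0\subset(\CC^n)^\vee$ over which $\pi$ is finite and
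\'etale, and such that $f|_X$ is cohomologically tame and Morse for all $f\in U_0$.
\end{lemma}

\begin{proof}
The map $\pi$ is finite and \'etale over a dense open set, possibly with empty fibres. There the
critical points $x_i(f)$ are non-degenerate and depend locally holomorphically on $f$. The
differential of the critical value $f\mapsto f(x_i(f))$ is the vector $x_i(f)$. So no two
critical values agree identically, and they are distinct for general $f$.

Choose a Whitney stratification of the closure $\overline X\subset\PP^n$ with $X$ as a stratum.
By Bertini's theorem, for general $f$ the hyperplane $\{f=0\}$ of $H_\infty=\{x_0=0\}$ is
transverse to all strata $\Lambda\subset H_\infty$. Then the smooth hypersurface
$\{f(x)=ux_0\}\subset\PP^n\times\CC_u$ is transverse to the product stratification of
$\overline X\times\CC$. Its intersection $Y$ with $\overline X\times\CC$ is thus Whitney
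stratified and proper over $\CC_u$, and it contains $X$ as the graph of $f$. The other strata are
the products $(\Lambda\cap\{f=0\})\times\CC$, on which $u$ is a submersion. By
\cite[proposition 4.2.8]{Dim04}, the vanishing cycles of $Rj_*\QQ_X$ are supported at the
critical points of $f|_X$.
\end{proof}

Let $\mu$ be the degree of $\pi$. We assume $\mu>0$, as otherwise there is nothing to unfold.
For $f\in U_0$ let $\beta_{\min}$ be the least $\beta$ with $G_f\cap V_\beta\neq0$, and put
$L_f=G_f\cap V_{\beta_{\min}}$. By the definitions, $L_f$ is contained in every $V^+$-solution,
and $A_\infty$ acts on it as $\beta_{\min}$.

\begin{proposition}\label{prop:primitive}
Suppose that $X$ is connected. There is a dense Zariski open set $U\subset U_0$ such that for
$f\in U$ a general element of $L_f$ is primitive.
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k\subset\CC$ over which $X$ and $U_0$ are defined.
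We first take a form $f$ whose coefficients are algebraically independent over $k$. Then
$f\in U_0$. Let $K$ be the field generated over $k$ by these coefficients. Since $Z$ is
irreducible, the generic fibre of $\pi$ over $k$ is the spectrum of a field extension of $K$.
Hence $\Aut(\CC/K)$ permutes the critical points of $f|_X$ transitively.

This group acts semilinearly on $\Omega^\bullet(X)=\Omega^\bullet(X_k)\otimes_k\CC$, commuting
with $d$ and $df\wedge$. So it acts on $G_f$, commuting with $\theta$ and $\nabla_\theta$. It
preserves each $V_\beta$, because the filtration is unique and its indices are rational.
Therefore it preserves $L_f$. Now
\[
L_f\cap\theta G_f=\theta\,(G_f\cap V_{\beta_{\min}-1})=0,
\]
so $L_f$ embeds in $G_f/\theta G_f$, which is a sum of lines indexed by the critical points. The
set of critical points at which all elements of $L_f$ vanish is thus a proper subset, and it is
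stable under $\Aut(\CC/K)$. So it is empty, and $L_f$ contains a primitive element $w_1$.

To obtain an open set we specialise. Complete $w_1$ to a basis $w_1,\dots,w_\mu$ of the canonical
solution consisting of eigenvectors of $A_\infty$, with eigenvalues
$\beta_1\leq\dots\leq\beta_\mu$. Then
\begin{equation}\label{eq:spread}
\theta^2\nabla_\theta w_j=\sum_ia_{ij}w_i+\theta\beta_jw_j,\qquad
a_{ij}=0\ \text{ if }\ \beta_i>\beta_j+1 .
\end{equation}
Choose representatives of the $w_j$, and forms whose images under $\theta d-df\wedge$ make
\eqref{eq:spread} an identity in $\Omega^m(X)[\theta]$. These data and $f$ are defined over a
finitely generated $k$-algebra $R\subset\CC$. After localising $R$ we may assume that $\Spec R$
maps to $U_0$, that the $w_j|_{\theta=0}$ form an $R$-basis of
$\Omega^m(X_R)/df\wedge\Omega^{m-1}(X_R)$, and that $w_1$ is a cyclic vector for $(a_{ij})$ over
$R$. The map $\Spec R\to U_0$ is dominant. By Chevalley's theorem its image on complex points
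contains a dense open set $U$.

For $f'\in U$ we obtain elements $w'_j\in G_{f'}$ which satisfy relations \eqref{eq:spread} with
the same $\beta_j$. They form a basis by lemma \ref{lem:basic}(i), and $w_1'$ is primitive. Give
$\theta^lw'_j$ the order $l+\beta_j$. By \eqref{eq:spread}, the resulting filtration is stable
under $\theta\nabla_\theta$. On its graded part of order $\beta$, the operator
$\theta\nabla_\theta-\beta$ involves only the $a_{ij}$ with $\beta_i=\beta_j+1$, so it is
nilpotent. This filtration is therefore the $V$-filtration, and $w'_1\in L_{f'}$.
\end{proof}

\section{The Birkhoff problem on Milnor fibres}\label{sec:birkhoff}

In this section $h$ is a homogeneous polynomial of degree $\mu\geq2$ on $\CC^n$, with fibres
$D_t=h^{-1}(t)$ and $D=D_0$. We put $m=n-1$ and $\zeta=e^{2\pi i/\mu}$. We describe the solutions
which are invariant under $x\mapsto\zeta x$, and locate the canonical solution among them.

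\subsection{Cyclic pairs}

\begin{definition}
Let $f$ be a non-zero linear form. The pair $(h,f)$ is \emph{cyclic} if $f|_{D_1}$ is
cohomologically tame and has exactly $\mu=\deg h$ critical points, all non-degenerate.
\end{definition}

The critical points then form a single orbit under $x\mapsto\zeta x$. At such a point $p$ we have
$f=\lambda\,d_ph$ with $\lambda\neq0$, so $f(p)=\lambda\mu\neq0$. Hence $f|_{D_1}$ is Morse. By
homogeneity the same holds on every $D_t$ with $t\neq0$.

If $D$ is a linear free divisor and $f$ is $\Rh$-finite, then $(h,f)$ is cyclic with $\mu=n$, by
\cite[propositions 3.5 and 3.15]{dGMS}. More generally, let $h$ be \emph{homaloidal}, that is, let
its gradient define a birational transformation of $\PP^{n-1}$. Monomials involving all the
variables, non-degenerate quadrics, determinants and Pfaffians are examples. For general $f$, the
points outside $D$ where $dh$ is proportional to $f$ form one punctured line, which meets $D_1$ in
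$\mu$ points. So $(h,f)$ is cyclic by lemma \ref{lem:generic}.

Fix a cyclic pair, and write $G_t$ for the Brieskorn lattice of $f|_{D_t}$, $t\ne0$. Let $G^*$ be
defined by the same formula from the relative forms of $h:\CC^n\setminus D\to\CC^*$. It is a module
over $\CC[\theta,t^{\pm1}]$ with fibres $G_t$. It is graded by
\[
\deg x_i=\deg dx_i=\deg\theta=1,\qquad \deg t=\mu .
\]
Let $\sigma$ be the automorphism of $G_t$ induced by $(x,\theta)\mapsto(\zeta x,\zeta\theta)$. It
commutes with $\theta\nabla_\theta$ and so preserves the $V$-filtration. Since $t$ is invertible,
the part $G^*_k$ of degree $k$ maps isomorphically onto the $\zeta^k$-eigenspace of $\sigma$ in
$G_1$. On $G_1/\theta G_1$ each $\zeta^k$ is a simple eigenvalue of $\sigma$, because the critical
points are permuted cyclically. On $G^*/\theta G^*$ we have $(-f)^\mu=ct$ for a constant $c\neq0$.

The connection in the direction of $t$ is given by
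\[
s:=\nabla_{t\partial_t}=\tfrac1\mu\,(\deg-\theta\nabla_\theta),
\]
where $\deg$ acts on $G_k^*$ as $k$; compare \cite[section 4]{dGMS}. The operator $s$ commutes with
$\theta$ and satisfies $st=t(s+1)$. The operator $\mu\theta s$ preserves $G^*$ and reduces to $-f$
modulo $\theta$.

\begin{lemma}\label{lem:graded}
The pairings $S$ on the $G_t$, $t\neq0$, come from a $\CC[t^{\pm1}]$-bilinear pairing
$S:G^*\times G^*\to\theta^m\CC[\theta,t^{\pm1}]$ of degree zero. It satisfies
$t\partial_tS(a,a')=S(sa,a')+S(a,sa')$.
\end{lemma}

\begin{proof}
For $\lambda\in\CC^*$, the substitution $(x,\theta)\mapsto(\lambda x,\lambda\theta)$ transports
the pairing on $G_{\lambda^\mu t}$ to a flat pairing on $G_t$. The residue pairing of $\lambda f$
is $\lambda^{-m}$ times that of $f$, while $\theta^m$ is multiplied by $\lambda^m$. So the
transported pairing agrees with $S$ modulo $\theta^{m+1}$, and equals $S$ by lemma
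\ref{lem:basic}(ii). For $a\in G^*_j$ and $a'\in G^*_k$, the function $S(a,a')$ of $(\theta,t)$ is
therefore weighted homogeneous of degree $j+k$. At $t=1$ it lies in $\theta^m\CC[\theta]$, so it
belongs to $\theta^m\CC[\theta,t^{\pm1}]$. The last formula follows from homogeneity and flatness.
\end{proof}

\begin{definition}
A \emph{ladder} is a sequence $\omega_k\in G^*_k$, $k\in\ZZ$, such that
$\omega_0,\dots,\omega_{\mu-1}$ is a basis of $G^*$ and
\begin{equation}\label{eq:ladder}
\omega_{k+1}=\mu\theta\,(s-\rho_k)\,\omega_k,\qquad \omega_{k+\mu}=ct\,\omega_k
\end{equation}
for some numbers $\rho_k$, its \emph{exponents}. It is \emph{increasing} if $\rho_k\leq\rho_{k+1}$
for all $k$, and \emph{symmetric} if $\rho_k+\rho_{m-k}=0$ for all $k$.
\end{definition}

Necessarily $\rho_{k+\mu}=\rho_k+1$. With the $\mu$-periodic numbers $\nu_k=k-\mu\rho_k$, the first
equation in \eqref{eq:ladder} reads
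\begin{equation}\label{eq:normal}
\theta\nabla_\theta\,\omega_k=\nu_k\omega_k-\tau\omega_{k+1}.
\end{equation}
So a ladder spans a $\sigma$-stable solution in each $G_t$, with $A_0\omega_k=-\omega_{k+1}$ and
$A_\infty\omega_k=\nu_k\omega_k$. Its exponents are rational, by theorem \ref{thm:sabbah}(ii).
For fixed $\tau$, the connection $s$ has a logarithmic pole at $t=0$ in the basis
$\omega_0,\dots,\omega_{\mu-1}$. Its residue is triangular with diagonal
$\rho_0,\dots,\rho_{\mu-1}$. Hence the $e^{-2\pi i\rho_k}$ are the eigenvalues of the monodromy
around $t=0$. In particular the number
\begin{equation}\label{eq:r}
r=\#\{k:0\leq k<\mu,\ \rho_k\in\ZZ\}
\end{equation}
is the multiplicity of the eigenvalue $1$, and does not depend on the ladder.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item Every $\sigma$-stable solution $W\subset G_1$ is spanned by a ladder.
\item Given a ladder and a permutation of $\mu$ consecutive exponents, there is a ladder with the
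permuted exponents in these places.
\item A ladder spans an $S$-solution if and only if it is symmetric. In that case there is a
constant $\gamma\neq0$ such that
\begin{equation}\label{eq:pairing}
S(\omega_j,\omega_k)=
\begin{cases}\gamma\,\theta^m(ct)^l&\text{if }j+k=m+l\mu,\ l\in\ZZ,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenspaces of $\sigma$ on $W\cong G_1/\theta G_1$ are lines, and we have
$\sigma A_\infty=A_\infty\sigma$ and $\sigma A_0=\zeta A_0\sigma$. Take an invariant vector
$w\neq0$. Then $(-A_0)^kw$ spans the $\zeta^k$-eigenspace, so it is an eigenvector of $A_\infty$.
Let $\omega_k$ be its lift to $G^*_k$. These elements satisfy \eqref{eq:normal}, and they form a
ladder since $(-A_0)^\mu=c$.

(ii) It suffices to exchange $\rho_j$ and $\rho_{j+1}$. For all $k\equiv j\pmod\mu$, replace
$\omega_{k+1}$ by
\[
\mu\theta(s-\rho_{k+1})\omega_k=\omega_{k+1}+\mu\theta(\rho_k-\rho_{k+1})\omega_k .
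\]
This gives a ladder because $s-\rho_k$ and $s-\rho_{k+1}$ commute. It is the base change used in
the two algorithms of \cite[section 4]{dGMS}.

(iii) For any ladder, let $P$ be the pairing defined by the right hand side of \eqref{eq:pairing}
with $\gamma=1$. The element $\theta^{-m}S(\omega_j,\omega_k)|_{\theta=0}$ of $\CC[t^{\pm1}]$ has
degree $j+k-m$. It depends only on $j+k$, since $f$ is self-adjoint for the residue pairing. Hence
$S\equiv\gamma P$ modulo $\theta^{m+1}$ for some $\gamma\neq0$, and the ladder spans an
$S$-solution if and only if $S=\gamma P$. By lemma \ref{lem:basic}(ii), this holds if and only if
$P$ is flat. From \eqref{eq:normal} we get
\[
P(\theta\nabla_\theta\omega_j,\omega_k)+P(\omega_j,\theta\nabla_\theta\omega_k)
=(\nu_j+\nu_k)P(\omega_j,\omega_k),
\]
because the two terms containing $\tau$ cancel. So $P$ is flat if and only if $\nu_j+\nu_{m-j}=m$
for all $j$, which is the symmetry condition.
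\end{proof}

\subsection{The canonical solution}

\begin{theorem}\label{thm:canonical}
A cyclic pair has an increasing ladder, unique up to a constant factor, and this ladder is
symmetric. For every $t\neq0$ it spans the canonical solution in $G_t$, which is the only
$\sigma$-stable $V$-solution. The spectrum of $f|_{D_t}$ is $\nu_0,\dots,\nu_{\mu-1}$.
\end{theorem}

\begin{proof}
Dividing $h$ by a constant, we may work at $t=1$.

\emph{Step 1: a ladder spans a $V$-solution if and only if it is increasing.} Suppose that it is
increasing, and give $\theta^j\omega_k$ the order $j+\nu_k$, as in \cite[proposition 4.8]{dGMS}.
By \eqref{eq:normal}, the operator $\theta\nabla_\theta-(j+\nu_k)$ maps this element to
$-\theta^{j-1}\omega_{k+1}$. This lowers the order by $\mu(\rho_{k+1}-\rho_k)\geq0$, and after
$\mu$ steps the order has dropped strictly. So we have defined the $V$-filtration, and the ladder
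spans a $V^+$-solution with spectral numbers $\nu_k$.

Conversely, let the ladder span a $V$-solution $W$, and let $\beta_k$ be the $V$-order of
$\omega_k$. Each $W\cap V_\beta$ is $\sigma$-stable, hence spanned by some of the $\omega_k$. So
$V_\beta$ is spanned by the $\theta^j\omega_k$ with $j+\beta_k\leq\beta$. From
$\theta\nabla_\theta\omega_k\in V_{\beta_k}$ we get $\beta_{k+1}\leq\beta_k+1$. For large $l$ the
element $(\theta\nabla_\theta-\beta_k)^l\omega_k$ lies in $V_{<\beta_k}$, and its coefficient at
$\theta^0\omega_k$ is $(\nu_k-\beta_k)^l$. Thus $\beta_k=\nu_k$, and the inequality becomes
$\rho_k\leq\rho_{k+1}$.

\emph{Step 2: uniqueness.} For an increasing ladder, the space $G^*_k\subset G_1$ has the basis
$\theta^j\omega_{k-j}$, $j\geq0$, with orders $k-\mu\rho_{k-j}\geq\nu_k$. So $\nu_k$ is the least
$V$-order which occurs in $G^*_k$, and the exponents are determined. There is an index $k$ with
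$\rho_{k-1}<\rho_k$, and for it $G^*_k\cap V_{\nu_k}=\CC\omega_k$. By \eqref{eq:ladder}, this
element determines the ladder.

\emph{Step 3: the canonical solution is $\sigma$-stable.} We recall its construction from
\cite[section 5]{DS04}. Put $H_\beta=\gr^V_\beta$ and $H=\bigoplus_{0\leq\beta<1}H_\beta$. Let $N$
act on $H_\beta$ as $\theta\nabla_\theta-\beta$. The lattices $\tau^pG_1$ induce a filtration $F$
on each $H_\beta$. There is a natural bijection between $V$-solutions and $N$-stable filtrations of
the $H_\beta$ opposite to $F$ \cite[appendix B]{DS03}. An element $a\in H_\beta$ lifts uniquely to
a germ $\tilde a$ at $\tau=0$ which is killed by a power of $\theta\nabla_\theta-\beta$. The map
$a\mapsto\theta^{-\beta-N}\tilde a$ identifies $H$ with the space of multivalued flat sections.
These are the sections of the local system $H^m(D_1,\{\operatorname{Re}\tau f\gg0\};\CC)$, and so
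$H$ has a real structure. The canonical solution belongs to a filtration whose terms, on each
$H_\beta$, are sums of spaces $\overline{F^q}\cap M_l$. Here $M$ is the monodromy filtration of $N$.

The automorphism $\sigma$ preserves $H_\beta$, $F$ and $M$. It remains to show that it preserves
$\overline F$. Let $H_{\beta,k}$ be the $\zeta^k$-eigenspace of $\sigma$ in $H_\beta$. Let
$\tilde\sigma$ act on multivalued flat sections by the substitution $x\mapsto\zeta x$,
$\log\theta\mapsto\log\theta+2\pi i/\mu$. It is composed of a parallel transport and the pull-back
by a homeomorphism of pairs, so it is real. On $H_\beta$ we have
\[
\tilde\sigma=\exp\bigl(-2\pi i(\beta+N)/\mu\bigr)\,\sigma .
\]
Its only eigenvalue on $H_{\beta,k}$ is $\exp(2\pi i(k-\beta)/\mu)$. These numbers are pairwise
distinct for $0\leq\beta<1$ and $k\in\ZZ/\mu$. So the $H_{\beta,k}$ are the generalised eigenspaces
of a real operator, and conjugation permutes them. (Other usual normalisations of the real
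structure differ by an invertible power series in $N$ on each $H_\beta$, which does not affect this
conclusion.) Each $F^q$ is the sum of its intersections with the $H_{\beta,k}$. Hence so is
$\overline{F^q}$, and it is $\sigma$-stable.

By lemma \ref{lem:ladder}(i), the canonical solution is spanned by a ladder. This ladder is
increasing by step 1 and symmetric by lemma \ref{lem:ladder}(iii). Any $\sigma$-stable $V$-solution
is likewise spanned by an increasing ladder, so it is the canonical one by step 2.
\end{proof}

\section{Duality for linear free divisors}\label{sec:duality}

In this section $D$ is a linear free divisor, not necessarily reductive, and $f$ is an
$\Rh$-finite linear form. So $\mu=n$. We show that the pairing extends over $t=0$.

\subsection{The logarithmic Brieskorn lattice}

We recall the setting of \cite[sections 2--4]{dGMS}. Write $\OO=\CC[x_1,\dots,x_n]$ and
$\vol=dx_1\wedge\dots\wedge dx_n$. The module $\Der(-\log h)$ of vector fields annihilating $h$ has
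a basis $\xi_1,\dots,\xi_m$ of linear vector fields. Put $\ell_i=\xi_i(f)$. That $f$ is
$\Rh$-finite means that $L=\{\ell_1=\dots=\ell_m=0\}$ is a line not contained in $D$. Then
$\ell_1,\dots,\ell_m,f$ are linear coordinates on $\CC^n$, and $L$ meets $D_t$, $t\neq0$,
transversely in the critical points of $f|_{D_t}$.

The terms of the relative logarithmic de Rham complex $\Omega^\bullet(\log h)$ are the exterior
powers of the dual of $\Der(-\log h)$. The top one is generated by the form $\alpha=n\,\vol/dh$, of
degree zero. We scale $\xi_1$ so that $\alpha(\xi_1,\dots,\xi_m)=1$. The graded module
\[
G=\Omega^m(\log h)[\theta]\big/(\theta d-df\wedge)\,\Omega^{m-1}(\log h)[\theta]
\]
is free over $\CC[\theta,t]$ with basis $\alpha,f\alpha,\dots,f^m\alpha$, and $G^*=G[t^{-1}]$
\cite[lemma 4.2]{dGMS}. It is stable under $\theta s$. Applying $\theta d-df\wedge$ to
$\iota_\eta\alpha$ gives the relation \cite[lemma 4.3]{dGMS}
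\begin{equation}\label{eq:div}
\eta(f)\,\alpha=\theta\,\divg(\eta)\,\alpha\quad\text{in }G,\qquad\text{for }\eta\in\Der(-\log h).
\end{equation}

\begin{lemma}\label{lem:b}
\begin{enumerate}
\item There is a unique monic polynomial $b$ of degree $n$ with $(n\theta)^nb(s)\alpha=ct\alpha$.
For every ordering $\rho_0,\dots,\rho_m$ of its roots there is a ladder with these exponents, such
that $\omega_0=\alpha$ and $\omega_0,\dots,\omega_m$ is a basis of $G$.
\item If $v$ is a constant vector field with $v(f)=1$, then $t\alpha=-\theta s\,(v(h)\alpha)$. In
particular $b(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $(n\theta s)^k\alpha$ has degree $k$ and is congruent to $(-f)^k\alpha$ modulo
$\theta$. For $0\le k\leq m$ these elements therefore arise from the basis above by a triangular
base change. Expanding $(n\theta s)^n\alpha$ in them gives $b$. Put
$\omega_k=(n\theta)^k\prod_{i<k}(s-\rho_i)\,\alpha$ for $0\leq k\leq m$, and extend by
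$\omega_{k+n}=ct\omega_k$.

(ii) Let $\chi=\sum x_i\partial_{x_i}$. The field $\eta=hv-\frac1nv(h)\chi$ annihilates $h$. We have
$\eta(f)=h-\frac1nv(h)f$ and $\divg\eta=-\frac{n-1}{n}v(h)$. So \eqref{eq:div} gives
\[
t\alpha=\tfrac1n\bigl(f-(n-1)\theta\bigr)v(h)\alpha=-\theta s\,(v(h)\alpha).
\]
As $v(h)\alpha$ has degree $m$, it equals $\theta^mp(s)\alpha$ with $\deg p\leq m$. Hence $b(s)$ is
a constant multiple of $s\,p(s)$.
\end{proof}

For reductive $D$, the equation in (i) appears in \cite{Sev11}.

\subsection{Extension of the pairing}

Together with lemma \ref{lem:graded}, the next theorem proves \cite[conjecture 5.5]{dGMS}.

\begin{theorem}\label{thm:duality}
We have $S(G,G)\subset\theta^m\CC[\theta,t]$, and $\theta^{-m}S$ is perfect on $G$.
\end{theorem}

\begin{proof}
We express $S$ by a residue which is holomorphic at $t=0$.

For a module $Q$ over the Weyl algebra of $\CC^n$, let $C(Q)$ be the complex
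$(\Omega^\bullet(\log h)\otimes_\OO Q)[[\theta]]$ with differential $\theta d-df\wedge$. The functor
$C$ is exact, because the modules $\Omega^p(\log h)$ are free. Modulo $\theta$, the complex $C(Q)$
is the Koszul complex of $-\ell_1,\dots,-\ell_m$ on $Q$. If some $\ell_i$ acts bijectively on $Q$,
then this Koszul complex is acyclic, and so is $C(Q)$ by successive approximation. Now define $Q$ by
the exact \v Cech sequence
\[
0\to\OO\to\bigoplus_i\OO[\ell_i^{-1}]\to\dots\to\OO[(\ell_1\cdots\ell_m)^{-1}]\to Q\to0 .
\]
The $m$ middle terms give acyclic complexes. So the iterated connecting homomorphism
$H^0C(Q)\to H^mC(\OO)$ is an isomorphism. Composing its inverse with $G\to H^mC(\OO)$, we obtain a
$\CC[\theta,t]$-linear map
\[
\kappa:G\longrightarrow H^0C(Q)=\{q\in Q[[\theta]]:\theta\,dq=q\,df\}.
\]
Modulo $\theta$ it is the corresponding isomorphism of Koszul cohomology. So for $u\in\OO$, with a
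sign depending only on $m$,
\begin{equation}\label{eq:kappa0}
\kappa(u\alpha)\equiv\pm\frac{u}{\ell_1\cdots\ell_m}\pmod\theta .
\end{equation}
The operator given on $p$-forms by $\theta^2\partial_\theta+f-p\theta$ commutes with
$\theta d-df\wedge$. It is natural in the module, so it commutes with connecting homomorphisms.
Hence
\begin{equation}\label{eq:kappa1}
(\theta^2\partial_\theta+f)\,\kappa(a)=\kappa\bigl((\theta^2\nabla_\theta-m\theta)a\bigr).
\end{equation}

For $t\neq0$, the $\ell_i$ are local coordinates on $D_t$ at the points of $L\cap D_t$. For
$q\in Q$, let $\Res_t(q\alpha)$ be the sum over these points of the residues of $q\alpha|_{D_t}$ on
small tori $|\ell_i|=\varepsilon$. The functional $\Res_t$ vanishes on exact forms and on multiples
of $h-t$. Choose $\varepsilon,\delta>0$ such that $|h|\geq\delta$ on the set
$\{|\ell_i|\leq\varepsilon,\ |f|=1\}$. For $0<|t|<\delta$ we have, with a suitable orientation,
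\begin{equation}\label{eq:integral}
\Res_t(q\alpha)=\frac{n}{(2\pi i)^n}\int_{|\ell_i|=\varepsilon,\ |f|=1}\frac{q\,\vol}{h-t}.
\end{equation}
Indeed, the integral does not change when $\varepsilon$ decreases, and for small $\varepsilon$ the
integration in $f$ picks up the $n$ simple zeros of $h-t$. So $\Res_t(q\alpha)$ extends
holomorphically to $|t|<\delta$.

For $a\in G$ and $a'\in\Omega^m(\log h)[\theta]$, write $\bar a'(\theta)=a'(-\theta)$ and put
\[
K_t(a,a')=\theta^m\Res_t\bigl(\kappa(a)\,\bar a'\bigr)\in\theta^m\CC[[\theta]].
\]
If $a'=(\theta d-df\wedge)\eta$, then $\kappa(a)\bar a'=-\theta\,d(\kappa(a)\bar\eta)$ has residue
zero. So $K_t$ is a pairing on $G_t$. By \eqref{eq:kappa1},
\begin{align*}
\theta^2\partial_\theta K_t(a,a')
&=m\theta K_t(a,a')+\theta^m\Res_t\bigl((\theta^2\partial_\theta+f)\kappa(a)\cdot\bar a'
+\kappa(a)\cdot(\theta^2\partial_\theta-f)\bar a'\bigr)\\
&=K_t(\theta^2\nabla_\theta a,a')-K_t(a,\theta^2\nabla_\theta a'),
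\end{align*}
which says that $K_t$ is flat. By \eqref{eq:kappa0}, the coefficient of $\theta^m$ in
$K_t(u\alpha,u'\alpha)$ is
\[
\pm\sum_{p\in L\cap D_t}\frac{u(p)u'(p)}{\det(\xi_i\xi_jf)(p)} .
\]
Up to the sign, this is the Grothendieck residue pairing. Lemma \ref{lem:basic}(ii) now gives
$K_t=\pm S$ on $G_t$, with a sign independent of $t$.

For $a,a'\in G$, the coefficients of the powers of $\theta$ in $S(a,a')$ are Laurent polynomials in
$t$, by lemma \ref{lem:graded}. By \eqref{eq:integral} they have no pole at $t=0$. Finally, the Gram
determinant of $\theta^{-m}S$ in the basis $\alpha,\dots,f^m\alpha$ is a non-zero element of
$\CC[\theta,t]$ of degree $2(0+1+\dots+m)-nm=0$. So it is a constant.
\end{proof}

\begin{corollary}\label{cor:symmetry}
The roots of $b$ are rational, and $b(-s)=(-1)^nb(s)$. If $n$ is even or $D$ is reductive, then $0$
is a multiple root of $b$.
\end{corollary}

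\begin{proof}
The roots are exponents of a ladder, so they are rational. The operator $s$ induces a
$\CC[\theta^{\pm1}]$-linear endomorphism of $G[\tau]/tG[\tau]$ with characteristic polynomial $b$.
By lemma \ref{lem:graded} and theorem \ref{thm:duality}, it is skew-adjoint for a perfect pairing.
This gives the symmetry. If $n$ is even, then $b$ is an even polynomial vanishing at $0$, by lemma
\ref{lem:b}(ii).

For reductive $D$ we use three known facts about the Bernstein polynomial $b_h$. First,
$b_h(s)=b(s+1)$ \cite{Sev11}. Second, $-1$ is the only integer root of $b_h$ (\cite{GS10}, see also
\cite[section 3]{Sev11}). Third, if $1$ is an eigenvalue of the monodromy on the reduced cohomology
of a Milnor fibre of $h$, then $b_h(s)/(s+1)$ has an integer root \cite[theorem 1.2]{Tor09}. Now the
class of $\alpha$ in $H^{n-1}(D_1,\CC)$ is non-zero \cite[proof of corollary 2.9]{dGMS}, and it is
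invariant under the monodromy $x\mapsto\zeta x$. So $-1$ is a multiple root of $b_h$.
\end{proof}

\section{Frobenius structures}\label{sec:frobenius}

\subsection{Frobenius structures on unfolding spaces}

We use the following form of the theorems of Dubrovin and Malgrange, see \cite{Dub96} and
\cite[theorem 4.5, remark 4.6]{HM04}. Let $W$ be a vector space with a non-degenerate symmetric form
$g$. Let $A_0,A_\infty$ be endomorphisms with $A_0^*=A_0$ and $A_\infty+A_\infty^*=m$, and let $\xi$
be an eigenvector of $A_\infty$, with eigenvalue $\lambda$, which is cyclic for $A_0$. Then there is
a unique germ of Frobenius manifold with tangent space $W$ and metric $g$ at the base point, such
that at this point
\[
e=\xi,\qquad E\circ{}=A_0,\qquad \lambda+1-\nabla^gE=A_\infty .
\]
Here $e$ is the unit, $E$ is the Euler field and $\nabla^g$ is the Levi-Civita connection.

For a cohomologically tame Morse function, an $S$-solution $W$ with a primitive homogeneous element
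$\xi$ gives such data, with $g=\theta^{-m}S$. The resulting germ is semisimple. It is identified
with the base of the semi-universal unfolding by taking the critical values as canonical
coordinates. We then say that $(W,\xi)$ \emph{defines a Frobenius structure} on the unfolding space.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $X\subset\CC^n$ be any smooth connected closed subvariety of dimension at least two on
which a general linear form has a critical point. For all linear forms $f$ in a dense Zariski open
set, $f|_X$ is cohomologically tame and Morse, and the canonical solution together with a general
element of $G_f\cap V_{\beta_{\min}}$ defines a Frobenius structure on the unfolding space of $f|_X$.
\item Let $(h,f)$ be a cyclic pair, for instance a homaloidal polynomial and a general linear form,
and let $t\neq0$. The canonical solution has the basis $\omega_0,\dots,\omega_{\mu-1}$ given by the
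increasing ladder. Every $\omega_k$ is primitive and homogeneous, and defines a Frobenius structure
on the unfolding space of $f|_{D_t}$, with initial data \eqref{eq:normal} and \eqref{eq:pairing}.
\item Let $D$ be any linear free divisor, $f$ any $\Rh$-finite linear form and $t\ne0$. Then the
basis $\underline\omega^{(3)}$ of \cite[corollary 4.12]{dGMS} spans the canonical solution, and each
of its elements defines a Frobenius structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from lemma \ref{lem:generic} and proposition \ref{prop:primitive}, since the
non-zero elements of $L_f$ are homogeneous elements of the canonical solution.

Part (ii) follows from theorem \ref{thm:canonical}. Indeed $\omega_k$ is an eigenvector of
$A_\infty$, and it is cyclic for $A_0$ because $A_0\omega_j=-\omega_{j+1}$ and
$\omega_{j+\mu}=ct\omega_j$.

For (iii), the basis $\underline\omega^{(3)}$ spans a $V^+$-solution. It is obtained from the forms
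$(-f)^k\alpha$ by base changes which respect the grading, so it consists of eigenvectors of $\sigma$.
By theorem \ref{thm:canonical} it spans the canonical solution, and its elements are multiples of
the $\omega_k$.
\end{proof}

In particular, the structures called $M_t^{(i)}$ and $M_t^{(i),can}$ in \cite[theorem 5.1]{dGMS}
coincide whenever both are defined.

\subsection{Frobenius structures on the central fibre}

Let $D$ be a linear free divisor and let $f$ be $\Rh$-finite. A semi-universal $\Rh$-unfolding of $f$
is $F=f+\sum_{i=0}^mu_if^i$, with base $M_0=(\CC^n,0)$. Near the origin, the $\xi_i(F)$ generate the
same ideal as the $\ell_i$. So the Kodaira--Spencer map identifies the tangent sheaf of $M_0$ with the
algebra $\OO_{M_0}[f]/(f^n)$. The multiplication is constant in the coordinates $u_i$, and $M_0$ is
an $F$-manifold with Euler field $[F]$.

\begin{theorem}\label{thm:zero}
For every linear free divisor and every $\Rh$-finite linear form, the $F$-manifold $M_0$ carries a
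Frobenius structure. Its initial data are given by $G/tG$, the pairing $S$ and the form $\alpha$.
\end{theorem}

\begin{proof}
Order the roots of $b$ increasingly, and take the ladder of lemma \ref{lem:b}(i). It is symmetric by
corollary \ref{cor:symmetry}. Let $W\subset G/tG$ be spanned by $\omega_0,\dots,\omega_m$. By
\eqref{eq:pairing}, the form $g=\theta^{-m}S$ satisfies $g(\omega_j,\omega_k)=\gamma\delta_{j+k,m}$
on $W$. By \eqref{eq:normal}, $A_0$ is nilpotent with cyclic vector $\omega_0=\alpha$, and
$A_\infty=\diag(\nu_0,\dots,\nu_m)$. We have $A_0^*=A_0$ and $A_\infty+A_\infty^*=m$. So we obtain a
germ of Frobenius manifold.

On this germ and on $M_0$, multiplication by the Euler field at the base point is a single nilpotent
Jordan block of size $n$. David and Hertling \cite{DH17} prove that a germ of $F$-manifold with Euler
field is determined by the conjugacy class of $E\circ$ at the base point, provided that $E\circ$ has a
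cyclic vector. So the two germs are isomorphic as $F$-manifolds with Euler field.
\end{proof}

\begin{remark}
The conditional statement \cite[theorem 5.7]{dGMS} also asserts that the multiplication is constant
in flat coordinates. This cannot be retained in general. If it is constant, then the identity
$\mathrm{Lie}_E(\circ)=\circ$ says that $1-\nabla^gE=A_\infty-\nu_0$ is a derivation of the algebra
$W=\CC[f]/(f^n)$. Since $\omega_k$ corresponds to $(-f)^k$, the $\nu_k$ must then form an arithmetic
progression. For the star quiver $\star_3$ they are $2,1,2,3,4,3$ \cite[section 6]{dGMS}.
\end{remark}

\subsection{Logarithmic Frobenius manifolds}

The \emph{first structure connection} of a Frobenius manifold $M$, of weight $m$, is the connection
on $TM[\theta]$ given by
\[
\nabla_Y=\nabla^g_Y-\tau\,Y\circ{},\qquad
\theta\nabla_\theta=\theta\partial_\theta+\tau\,E\circ{}+(\lambda+1-\nabla^gE).
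\]
The constant $\lambda$ is chosen so that the pairing $\theta^mg(Y(\theta),Y'(-\theta))$ is flat.
Following Reichelt \cite{Rei09}, a \emph{logarithmic Frobenius manifold} is a manifold $M$ with a
normal crossing divisor $\Sigma$ and a Frobenius structure on $M\setminus\Sigma$, such that $\circ$,
$e$, $E$ and $g$ extend to $\Der(-\log\Sigma)$ and $g$ is non-degenerate there. Then $\nabla^g$ has a
logarithmic pole along $\Sigma$ \cite[proposition 1.5]{Rei09}.

\begin{definition}
A \emph{logarithmic model} of a cyclic pair consists of a logarithmic Frobenius manifold $(M,\Sigma)$,
an embedding $\iota:\Delta\to M$ of a disc around $t=0$ with $\iota^{-1}(\Sigma)=\{0\}$, and an
isomorphism over $\Delta^*=\Delta\setminus\{0\}$ between $\iota^*TM[\theta]$ and
$\OO_{\Delta^*}\otimes_{\CC[t^{\pm1}]}G^*$ which respects the connections and the pairings.
\end{definition}

We need the following special case of \cite[theorem 1.12]{Rei09}. Let $W$ carry a non-degenerate
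symmetric form $g$. Let
\[
\nabla_{t\partial_t}=t\partial_t+B-\tau C(t),\qquad
\theta\nabla_\theta=\theta\partial_\theta+\tau A_0(t)+A_\infty
\]
be an integrable connection on $\OO_\Delta\otimes W[\theta]$ for which $\theta^mg$ is flat, with
$B,A_\infty$ constant and $C,A_0$ holomorphic. Let $\xi\in W$ be an eigenvector of $A_\infty$ which is
cyclic for $A_0(0)$, with $B\xi=0$ and $C(0)\xi\neq0$. Then, near $t=0$, these data are the
restriction of the first structure connection of a logarithmic Frobenius manifold to an embedded disc
meeting $\Sigma$ at $0$. Here $\OO_\Delta\otimes W=\iota^*\Der(-\log\Sigma)$ and $\xi=e$.

\begin{theorem}\label{thm:log}
A cyclic pair has a logarithmic model if and only if $\deg h\equiv n\pmod2$ and the number $r$ of
\eqref{eq:r} is at least two.
\end{theorem}

\begin{proof}
Suppose that the two conditions hold, and put $k_0=(n-\mu)/2$. The set of indices
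$I=\{k_0,\dots,k_0+\mu-1\}$ is stable under $k\mapsto m-k$. For the increasing ladder,
\[
-\rho_{k_0}=\rho_{k_0+\mu-1}\leq\rho_{k_0+\mu}=\rho_{k_0}+1 .
\]
So the exponents with index in $I$ lie in $[-\frac12,\frac12]$. They are symmetric about zero, and
$r\geq2$ of them vanish. Move one zero to the first place and one to the last, keeping the order of
the others. By lemma \ref{lem:ladder}(ii), we obtain a symmetric ladder with $\rho_{k_0}=0$.

Let $W$ be spanned by its elements $\omega_k$, $k\in I$. By \eqref{eq:ladder} and \eqref{eq:normal},
the connection has the form above, with $B=\diag(\rho_k)$, $A_\infty=\diag(\nu_k)$ and $C=A_0/\mu$.
Here $A_0\omega_k=-\omega_{k+1}$, where $\omega_{k_0+\mu}=ct\omega_{k_0}$. For $j,k\in I$ we have
$|j+k-m|<\mu$. So \eqref{eq:pairing} shows that $g=\theta^{-m}S$ is constant and non-degenerate on
$W$. The vector $\xi=\omega_{k_0}$ satisfies all hypotheses of Reichelt's theorem, which gives a
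logarithmic model.

Conversely, let a logarithmic model be given. Let $\mathcal K$ be the stalk at $0$ of
$\iota^*\Der(-\log\Sigma)$. It is an algebra, free of rank $\mu$ over $\CC\{t\}$, and it contains
$P=\iota_*(t\partial_t)$. Comparing the polar parts of the connections at $\theta=0$, we find that
$E=\mu P$, and that $E\circ$ corresponds to multiplication by $f$. So $(-\mu P)^\mu=ct$. Hence
$\CC\{t\}[P]$ is a discrete valuation ring with fraction field $\mathcal K[t^{-1}]$. As $\mathcal K$
is integral over it, we get
\[
\mathcal K=\CC\{t\}[P],\qquad \mathcal K/t\mathcal K=\CC[P]/(P^\mu).
\]
The invariant form $g$ is non-degenerate on this quotient, so $g(P^{\mu-1},e)$ does not vanish at
$t=0$.

Since $\nabla^ge=0$ and $\nabla^g_eE=e$, the operator
$\deg=\mu\nabla_{t\partial_t}+\theta\nabla_\theta$ maps $e$ to
$-\tau\mu P+\tau E+\lambda e=\lambda e$. Expanding $e$ in a ladder, we see that its coefficients are
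monomials in $t$, that $\lambda\in\ZZ$, and that $e\in G^*_\lambda$. By lemma \ref{lem:graded}, taken
modulo $\theta^{m+1}$, the function $g(P^i,e)$ is an element of $\CC[t^{\pm1}]$ of degree
$2\lambda+i-m$. For $i=\mu-1$ this degree must be zero. So $2\lambda+\mu=n$, which is the first
condition. For $i=0$ the degree is then $1-\mu$, which is not divisible by $\mu$. So $g(e,e)=0$.

Let $B$ be the residue of $\nabla^g$ on $\mathcal K/t\mathcal K$. It is skew-adjoint, so $g$ is
non-degenerate on its generalised kernel. This kernel contains the non-zero isotropic vector $e$, and
thus has dimension at least two. For fixed $\tau\neq0$, the residue of $\nabla_{t\partial_t}$ on
$\mathcal K$ is $B-\tau P\circ{}$. Its eigenvalues determine those of the monodromy around $t=0$, so
they are congruent modulo $\ZZ$ to $\rho_0,\dots,\rho_{\mu-1}$ in some order. Letting $\tau$ tend to
zero, we obtain the same for $B$. Therefore $r\geq2$.
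\end{proof}

\begin{corollary}\label{cor:log}
Let $D\subset\CC^n$ be a linear free divisor and let $f$ be $\Rh$-finite. A logarithmic model exists
if and only if $b$ has at least two integer roots, counted with multiplicity. If $n$ is even or $D$ is
reductive, there is a logarithmic model whose first structure connection restricts on $\Delta$ to the
lattice $G$, with unit $\alpha$. For every odd $n\geq3$ there is a pair $(D,f)$ without logarithmic
model.
\end{corollary}

\begin{proof}
The first statement is theorem \ref{thm:log} with $\mu=n$. If $n$ is even or $D$ is reductive, then by
corollary \ref{cor:symmetry} the roots of $b$ have a symmetric ordering with $\rho_0=\rho_m=0$. Apply
the construction above to the corresponding ladder of lemma \ref{lem:b}(i). The last statement is
proved in example \ref{ex:odd} below.
\end{proof}

\section{Examples}\label{sec:examples}

We first apply the results to two divisors whose spectra are computed in \cite[section 6]{dGMS}. We
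then give the two counterexamples announced in the introduction.

\begin{example}[Two divisors in $\CC^6$]
For the star quiver $\star_3$, the roots of $b$ are $-\frac13,0,0,0,0,\frac13$. The ordering
$0,-\frac13,0,0,\frac13,0$ gives a logarithmic Frobenius manifold with non-degenerate metric and
$A_\infty=\diag(0,3,2,3,2,5)$. These numbers differ from the spectrum, as the solution is not a
$V$-solution.

The product of the three leading principal minors of a symmetric $3\times3$ matrix defines a
non-reductive linear free divisor, with spectrum $2,\frac52,2,3,\frac52,3$. The smallest spectral
number is double, so neither \cite[theorem 5.1(i)]{dGMS} nor \cite{Sev13} applies. By theorem
\ref{thm:main}, all six elements of $\underline\omega^{(3)}$ define Frobenius structures. Theorem
\ref{thm:zero} gives a Frobenius structure at $t=0$, and corollary \ref{cor:log} gives a logarithmic
model.
\end{example}

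\begin{example}[Divisors without logarithmic model]\label{ex:odd}
Let $n\geq3$, and use coordinates $x_0,\dots,x_m$ on $\CC^n$. Where $x_0\neq0$, define
$a_1,\dots,a_m$ by
\[
x_0+x_1z+\dots+x_mz^m\equiv x_0\exp(a_1z+\dots+a_mz^m)\pmod{z^n}.
\]
Then $p=x_0^ma_m$ is a homogeneous polynomial of degree $m$, the equation of a Cayley hypersurface
\cite{EE00}. It is the sum of $x_0^{m-1}x_m$ and a polynomial in $x_0,\dots,x_{m-1}$, and
$p\equiv\pm x_1^m/m$ modulo $x_0$. So $p$ is irreducible, and $h=x_0p=x_0^na_m$ is reduced of degree
$n$. Consider the linear vector fields
\[
\eta_0=\sum_{i=0}^m\Bigl(1-\frac{ni}{m}\Bigr)x_i\partial_{x_i},\qquad
\eta_j=\sum_{i=0}^{m-j}x_i\partial_{x_{i+j}}\quad(1\leq j\leq m-1).
\]
In the coordinates $x_0,a_1,\dots,a_m$ we have $\eta_j=\partial_{a_j}$ for $j\geq1$, while
$\eta_0(x_0)=x_0$ and $\eta_0(a_m)=-na_m$. So these fields annihilate $h$, and together with
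$\sum x_i\partial_{x_i}$ they are independent outside $D$. The determinant of these $n$ fields is
non-zero of degree $n$ and divisible by $h$. By Saito's criterion, $D$ is a linear free divisor.

Take $f=x_0+x_m$. Then $\eta_j(f)=x_{m-j}$ for $j\geq1$, and $\eta_0(f)=x_0-mx_m$. These forms define
a line on which $h=x_0^n/m$, so $f$ is $\Rh$-finite. Relation \eqref{eq:div} for $x_0^k\eta_0$ is
\[
(x_0-mx_m)\,x_0^k\alpha=\theta\,(k+n-n^2/2)\,x_0^k\alpha .
\]
Substituting it in $s(x_0^k\alpha)=\frac1n(k-\tau f)x_0^k\alpha$ gives
\[
x_0^{k+1}\alpha=-m\theta\Bigl(s-\frac{2k+2-n}{2m}\Bigr)x_0^k\alpha .
\]
Now apply lemma \ref{lem:b}(ii) with $v=\partial_{x_m}$, for which $v(h)=x_0^m$. We obtain
\[
b(s)=s\prod_{k=0}^{n-2}\Bigl(s-\frac{2k+2-n}{2(n-1)}\Bigr).
\]
For odd $n$ the numerators are odd. So $r=1$, and there is no logarithmic model. For $n=3$ the roots
are $-\frac14,0,\frac14$. This gives the spectrum $\frac34,1,\frac54$ found in \cite{dGMS} for
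$x(xz-y^2)$.
\end{example}

\begin{example}[A tame function without primitive homogeneous element]\label{ex:tame}
Put $p=z^2$ and $q=z^3-3z$, and consider on $\CC^3$ the function
\[
f=x(1-x)y+(1-x)p(z)+xq(z).
\]
It has three non-degenerate critical points, lying over $(x,z)=(0,0)$ and $(1,\pm1)$, with values $0$
and $\mp2$. To see that it is cohomologically tame, blow up $\PP^1_x\times\PP^1_z\times\CC_u$ along
the two disjoint smooth closed curves $\{x=0,\ u=p(z)\}$ and $\{x=1,\ u=q(z)\}$. The strict
transforms of the divisors $x=0$, $x=1$, $x=\infty$ and $z=\infty$ form a normal crossing divisor, all
of whose strata are submersive over $\CC_u$. Its complement is $\{x(1-x)y=u-(1-x)p-xq\}$, which is the
graph of $f$.

For $g\in\CC[x,z]$ we have in $G_f$ the relations
\[
x(1-x)g\,\vol=0,\qquad x(1-x)yg\,\vol=\theta g\,\vol,\qquad
(\partial_zf)\,g\,\vol=\theta(\partial_zg)\vol .
\]
For $w_0=(1-x)\vol$, $w_1=x\,\vol$ and $w_2=xz\,\vol$, they give
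\[
\theta^2\nabla_\theta w_0=\tfrac32\theta w_0,\qquad
\theta^2\nabla_\theta w_1=-2w_2+\tfrac43\theta w_1,\qquad
\theta^2\nabla_\theta w_2=-2w_1+\tfrac53\theta w_2 .
\]
By lemma \ref{lem:basic}(i) the $w_j$ form a basis. So $G_f$ is the direct sum of two connections, of
ranks one and two, which have no common monodromy eigenvalue.

Let $W$ be any solution of the Birkhoff problem. The lattice $W[\tau]$ is logarithmic at $\tau=0$, so
it is locally spanned there by generalised eigenvectors of $\theta\nabla_\theta$. It therefore splits
according to the direct sum, and so does $W=G_f\cap W[\tau]$. The two summands of $W$ are stable under
$A_0$ and $A_\infty$, and $A_\infty$ has no common eigenvalue on them. Hence a homogeneous element
lies in one summand and is not primitive.

The function $f$ is linear on its graph in $\CC^4$. So in theorem \ref{thm:main}(i), the genericity of
$f$ cannot be replaced by the assumption that $f|_X$ is cohomologically tame and Morse, even if
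arbitrary solutions are allowed.
\end{example}

We close with two questions which remain open here. The open set in theorem \ref{thm:main}(i) is not
explicit, and we do not know whether a primitive homogeneous element exists for every linear Morse
function which is transverse at infinity as in lemma \ref{lem:generic}. It would also be interesting
to classify the linear free divisors with $r=1$. By corollary \ref{cor:symmetry} they are
non-reductive and lie in spaces of odd dimension.

\end{document}
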